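\documentclass[10pt]{article}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{bm}
\usepackage{hyperref}

\DeclareMathOperator{\interior}{Int}
\DeclareMathOperator{\conv}{conv}

\swapnumbers

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Theorem}[Lemma]{Theorem}

\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}

\title{An elementary proof of the inner ball criterion\\ for dense singular sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Santilli proved that the distance from the $\mathcal{C}^1$ boundary of an open set has a dense singular set there exactly when no open piece of the boundary satisfies an inner uniform ball condition. We prove this by minimizing one explicit function, without invariance of domain or nonsmooth analysis. We also write down a viscosity solution of the Eikonal equation on $\mathbf{R}^n$ whose singular set is dense in a convex body.
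\end{abstract}

\section{Introduction}

Let $\bm{\delta}_K$ be the distance from a non-empty closed set $K\subseteq\mathbf{R}^n$, the model solution of the Eikonal equation $|\nabla u|^2=1$, and let $\Sigma(K)$ be the set of points outside $K$ at which it is not differentiable. This set has Lebesgue measure zero, but its closure can be large. Mantegazza and Mennucci \cite{MM} found a $\mathcal{C}^{1,1}$ convex hypersurface for which the closure has positive measure. Santilli \cite{San21} showed that it can even have interior points, which disproved an assertion in \cite[Theorem 1]{Rif}. His main theorem \cite[2.8]{San21} determines when $\Sigma(\partial\Omega)$ is dense in an open set $\Omega$ with $\mathcal{C}^1$ boundary.

The proof in \cite{San21} uses Clarke's implicit function theorem for Lipschitz functions and, once in each direction, Brouwer's theorem on invariance of domain. The recent extension to parallel sets \cite{San26} quotes \cite[2.8]{San21} for one implication and applies invariance of domain for the other. In related work on the domain of the nearest point projection, Leobacher and Steinicke \cite{LS} use Brouwer's fixed point theorem.

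The purpose of this note is to give a proof that needs only compactness and first-year calculus, and quotes no other result. We also recover the applications in \cite{San21}. The statements are the following.
\begin{enumerate}
\item For an open set $\Omega$ with $\mathcal{C}^1$ boundary, $\Sigma(\partial\Omega)$ fails to be dense in $\Omega$ if and only if an inner uniform ball condition holds on a non-empty open part of $\partial\Omega$ (see \ref{main}).
\item A closed $\mathcal{C}^1$-hypersurface that is $\mathcal{C}^2$-unrectifiable, connected or not, has a singular set dense in $\mathbf{R}^n$ (see \ref{unrectifiable}).
\item A typical convex body $C$ with $\mathcal{C}^1$ boundary equals $\overline{\Sigma(\partial C)}$ (see \ref{typical}).
\item There is an explicit convex body with $\mathcal{C}^{1,1}$ boundary whose signed distance function is a viscosity solution on $\mathbf{R}^n$ with a somewhere dense singular set (see \ref{eikonal}). The proof uses neither (1) nor Baire category.
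\end{enumerate}

In (1) we do not show that the image of the nearest point projection is open by a topological argument. Given a boundary point $b$, we find the centre of its inner ball directly, as a minimum point of $|x-b|^2-2r\bm{\delta}_K(x)$. This is a local form of the variational problem behind the Lasry--Lions regularization \cite{LL}, whose extremal points were used by Cannarsa and Cheng \cite{CC} to propagate singularities. We have not seen it applied to the present theorem. The facts in \ref{basic} and \ref{signed} are classical, and the passage to a parallel body in (4) is taken from \cite{San21}. Producing a dense singular set from densely many corners is, as far as we know, folklore in the theory of skeletons, and we claim no novelty for that idea.

\section{The inner ball criterion}

We write $\mathbf{U}(x,r)$ and $\mathbf{B}(x,r)$ for the open and the closed ball, and
\[
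\bm{\xi}_K(x)=K\cap\{a:|x-a|=\bm{\delta}_K(x)\}
\]
for the set of nearest points. Near each of its points a $\mathcal{C}^1$-hypersurface is the zero set of a $\mathcal{C}^1$ function with non-vanishing gradient.

\begin{Definition}
An open set $\Omega\subseteq\mathbf{R}^n$ satisfies an \emph{inner uniform ball condition} on $S\subseteq\partial\Omega$ if, for some $\rho>0$, every point of $S$ lies on the boundary of a ball $\mathbf{U}(z,\rho)\subseteq\Omega$.
\end{Definition}

\begin{Lemma}\label{basic}
Let $K\subseteq\mathbf{R}^n$ be closed, $z\notin K$ and $a\in\bm{\xi}_K(z)$.
\begin{enumerate}
\item If $\bm{\delta}_K$ is differentiable at $z$, then $a=z-\bm{\delta}_K(z)\nabla\bm{\delta}_K(z)$. In particular $\bm{\xi}_K(z)=\{a\}$ and $|\nabla\bm{\delta}_K(z)|=1$.
\item If $x$ lies strictly between $a$ and $z$, then $\bm{\delta}_K$ is differentiable at $x$ and $\bm{\xi}_K(x)=\{a\}$.
\item If $\bm{\xi}_K(z)=\{a\}$, $z_j\to z$ and $a_j\in\bm{\xi}_K(z_j)$, then $a_j\to a$.
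\item If $K$ is a $\mathcal{C}^1$-hypersurface, then $z-a$ is normal to $K$ at $a$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The non-negative function $y\mapsto|y-a|-\bm{\delta}_K(y)$ vanishes at $z$, hence so does its gradient.

(2) We have $|z-a|-|y-z|\le\bm{\delta}_K(y)\le|y-a|$ for all $y$. At $y=x$ the two bounds have the same value and the same gradient. So $\bm{\delta}_K$ is differentiable at $x$ and $a\in\bm{\xi}_K(x)$, and (1) gives uniqueness.

(3) The sequence $a_j$ is bounded and its cluster points lie in $\bm{\xi}_K(z)$.

(4) The point $a$ minimizes $y\mapsto|y-z|^2$ on $K$.
\end{proof}

In the next theorem $\Omega$ is allowed to lie on both sides of $K$.

\begin{Theorem}[{\cite[2.8]{San21}}]\label{main}
Let $\Omega\subseteq\mathbf{R}^n$ be an open set whose boundary $K$ is a non-empty $\mathcal{C}^1$-hypersurface.

Then $\Omega\setminus\overline{\Sigma(K)}\neq\varnothing$ if and only if $\Omega$ satisfies an inner uniform ball condition on a non-empty relatively open subset of $K$.
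\end{Theorem}

\begin{proof}
We drop the subscript $K$. Let $w\in\Omega\setminus\overline{\Sigma(K)}$, and write $w=a+r\nu$ with $a\in\bm{\xi}(w)$ and $r=\bm{\delta}(w)$. Fix a closed ball $B\subseteq\Omega\setminus\Sigma(K)$ centred at $w$, of radius less than $r$. For $b\in K$ let $x_b$ be a minimum point on $B$ of
\[
F_b(x)=|x-b|^2-2r\bm{\delta}(x)+r^2=\big(|x-b|^2-\bm{\delta}(x)^2\big)+\big(\bm{\delta}(x)-r\big)^2 .
\]
Both terms on the right are non-negative, and $F_a(w)=0$. If $F_a(x)=0$, then $a\in\bm{\xi}(x)$ and $|x-a|=r$, so $x=a\pm r\nu$ by \ref{basic}(4). Hence $w$ is the only minimum point of $F_a$ on $B$. Since $F_b\to F_a$ uniformly on the compact set $B$, it follows that $x_b\to w$ as $b\to a$.

For $b$ near $a$ the point $x_b$ is therefore interior to $B$, and $\nabla F_b(x_b)=0$. Let $v_b=\nabla\bm{\delta}(x_b)$ and let $c_b\in K$ be the nearest point to $x_b$. The equation $\nabla F_b(x_b)=0$ and \ref{basic}(1) read
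\[
b=x_b-r\,v_b,\qquad c_b=x_b-\bm{\delta}(x_b)\,v_b .
\]
As $b\to a$, the first identity gives $v_b\to\nu$, and then the second gives $c_b\to a$. Near $a$ write $K=\{g=0\}$, with $g$ of class $\mathcal{C}^1$ and $\nabla g(a)=\nu$. If $b\neq c_b$, Rolle's theorem yields a point $y$ between them with $\nabla g(y)\cdot v_b=0$. This is impossible for $b$ near $a$, where the product is close to $\nu\cdot\nu=1$. Thus for all $b\in K$ near $a$ we have $b=c_b$ and $\bm{\delta}(x_b)=|x_b-b|=r$. The ball $\mathbf{U}(x_b,r)$ has $b$ on its boundary, and it lies in $\Omega$ because it meets $\Omega$ and misses $\partial\Omega$.

Conversely, let the ball condition hold with radius $\rho$ on a non-empty open subset $S$ of $K$, which we shrink so that it carries a continuous unit normal $\nu$. By \ref{basic}(4) the ball at $b\in S$ is centred at $b\pm\rho\nu(b)$. The set
\[
S_+=S\cap\{b:\mathbf{U}(b+\rho\nu(b),\rho)\subseteq\Omega\}
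\]
is closed in $S$. If $S_+\neq S$, we replace $S$ by $S\setminus S_+$ and $\nu$ by $-\nu$. So we may assume $S_+=S$. By \ref{basic}(2), $\bm{\delta}$ is then differentiable at every point
\begin{equation}\label{ray}
b+t\nu(b),\qquad b\in S,\quad 0<t<\rho,
\end{equation}
and $b$ is its only nearest point. Fix $a\in S$ and put $w=a+\frac{\rho}{2}\nu(a)\in\Omega$. For each $x$ choose $b_x\in\bm{\xi}(x)$. As $x\to w$ we have $b_x\to a$ by \ref{basic}(3). So eventually $b_x\in S$, and by \ref{basic}(4)
\[
x=b_x+t_x\nu(b_x),\qquad\text{where } t_x=(x-b_x)\cdot\nu(b_x)\to\rho/2 .
\]
Every $x$ near $w$ is thus of the form \eqref{ray}, and $w\notin\overline{\Sigma(K)}$.
\end{proof}

The first application is deduced as in \cite[2.9]{San21}, except that we do not need $K$ to separate $\mathbf{R}^n$ into two components. It uses the following result of Menne and Santilli \cite[4.12]{MS}: \emph{for a closed set $K\subseteq\mathbf{R}^n$, the union of the sets $\bm{\xi}_K(z)$, $z\notin K$, is covered up to an $\mathcal{H}^{n-1}$ null set by countably many $\mathcal{C}^2$-hypersurfaces.}

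\begin{Corollary}\label{unrectifiable}
Let $K$ be a non-empty closed $\mathcal{C}^1$-hypersurface that meets every $\mathcal{C}^2$-hypersurface in an $\mathcal{H}^{n-1}$ null set.

Then $\Sigma(K)$ is dense in $\mathbf{R}^n$.
\end{Corollary}

\begin{proof}
The open set $\Omega=\mathbf{R}^n\setminus K$ is dense and has boundary $K$. By the result just quoted, a subset of $K$ on which $\Omega$ satisfies an inner uniform ball condition is $\mathcal{H}^{n-1}$ null, so it cannot be non-empty and open in $K$. Now apply \ref{main}.
\end{proof}

\section{Convex bodies}

In this section $n\ge2$, and a convex body is a compact convex set $C$ with non-empty interior. We put $h_C(v)=\max_{y\in C}y\cdot v$ and $C_\epsilon=C+\mathbf{B}(0,\epsilon)$. The signed distance $u_C$ equals $\bm{\delta}_{\partial C}$ on $C$ and $-\bm{\delta}_{\partial C}$ elsewhere. Recall that outside $C$ the function $\bm{\delta}_C$ is differentiable, with a locally Lipschitz gradient of length one \cite[4.8]{Fed}. Hence $\Sigma(\partial C)\subseteq C$, and $\partial C_\epsilon=\{\bm{\delta}_C=\epsilon\}$ is a $\mathcal{C}^{1,1}$-hypersurface for $\epsilon>0$.

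Let $\mathcal{K}^n_r$ be the set of convex bodies with $\mathcal{C}^1$ boundary. With the Hausdorff metric it is a Baire space \cite[2.7.1]{Sch}. In \cite[3.1]{San21} the next statement is derived from known results on the curvatures of typical bodies \cite[2.7]{Sch}. The usual perturbation argument for such results also gives it directly.

\begin{Theorem}\label{typical}
The bodies $C\in\mathcal{K}^n_r$ with $\overline{\Sigma(\partial C)}\neq C$ form a meager set.
\end{Theorem}

\begin{proof}
For an open ball $V$ and $\rho>0$, let $\mathcal{N}$ be the set of $C\in\mathcal{K}^n_r$ such that $V\cap\partial C$ is non-empty and each of its points belongs to a closed ball of radius $\rho$ contained in $C$. By \ref{main}, countably many such sets cover the bodies in question. So it suffices to approximate any $C\in\mathcal{N}$ by bodies outside $\overline{\mathcal{N}}$.

Take $p\in V\setminus C$ close to $C$, a unit vector $v$ with $p\cdot v>h_C(v)$, and $0<\eta<\rho$ so small that $b=p+\eta v\in V$. The body $D=\conv(C\cup\{p\})+\mathbf{B}(0,\eta)$ belongs to $\mathcal{K}^n_r$ and is as close to $C$ as we wish. For unit vectors $v'$ near $v$ we have $h_D(v')=p\cdot v'+\eta$, and in particular $b\in\partial D$.

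Suppose $D$ is a limit of bodies $C_j\in\mathcal{N}$. Then $b$ is a limit of points of $V\cap\partial C_j$, so by compactness $b$ belongs to a closed ball of radius $\rho$ contained in $D$. Its centre must be $b-\rho v$. Hence $(b-\rho v)\cdot v'+\rho\le p\cdot v'+\eta$, that is, $(\rho-\eta)(1-v\cdot v')\le0$, for all unit $v'$ near $v$. This is false for $v'\neq v$.
\end{proof}

The rest of the section is independent of \ref{main} and \ref{typical}.

\begin{Lemma}\label{signed}
For every convex body $C$ the function $u_C$ is a viscosity solution of $|\nabla u|^2=1$ on $\mathbf{R}^n$, and $u_{C_\epsilon}=u_C+\epsilon$ for $\epsilon>0$.
\end{Lemma}

\begin{proof}
For $t\ge0$, the inequality $u_C(x)\ge t$ means $\mathbf{B}(x,t)\subseteq C$, and $u_C(x)\ge-t$ means $x\in C_t$. Expressing these conditions by support functions we get
\[
u_C(x)=\min_{|v|=1}\big(h_C(v)-x\cdot v\big).
\]
Since $h_{C_\epsilon}=h_C+\epsilon$ on unit vectors, the second assertion follows.

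Let $\varphi$ be of class $\mathcal{C}^1$. If $u_C-\varphi$ has a local maximum at $x$, then $|\nabla\varphi(x)|\le1$ because $u_C$ is $1$-Lipschitz. If it has a local minimum at $x$, and $v$ attains the minimum in the formula for $u_C(x)$, then $y\mapsto h_C(v)-y\cdot v-\varphi(y)$ also has a local minimum at $x$. So $|\nabla\varphi(x)|=|v|=1$.
\end{proof}

\begin{Lemma}\label{example}
Let $q_1=0,q_2,q_3,\dots$ enumerate the non-negative rationals, and put
\[
f(t)=\sum_{k=1}^\infty2^{-k}\max\{|t|-q_k,0\},\qquad A=\mathbf{R}^n\cap\Big\{x:\sum_{i=1}^nf(x_i)\le1\Big\}.
\]
Then $A$ is a convex body and $\overline{\Sigma(\partial A)}=A$.
\end{Lemma}

\begin{proof}
The function $f$ is convex and $|t|/2\le f(t)\le|t|$, so $A$ is a convex body. The subdifferential $\partial f(t)$ is a non-degenerate interval when $t$ is rational, and it contains a non-zero number for every $t$.

Let $x\in\interior A$, $a\in\bm{\xi}_{\partial A}(x)$ and $P(a)=\partial f(a_1)\times\dots\times\partial f(a_n)$. For $p\in P(a)$ and $y\in A$ we have
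\[
p\cdot(y-a)\le\sum_{i=1}^n\big(f(y_i)-f(a_i)\big)\le0 .
\]
Since $\mathbf{B}(x,|x-a|)\subseteq A$, it follows that the box $P(a)$ lies in the line $\mathbf{R}(x-a)$. The box contains a point with no zero coordinate, so this line is not parallel to a coordinate axis. Therefore $P(a)$ is a single non-zero point $p(a)$. We conclude that all coordinates of $a$ are irrational and that $x\in a+\mathbf{R}\,p(a)$.

Suppose $\bm{\delta}_{\partial A}$ is differentiable on an open ball $V\subseteq\interior A$. By \ref{basic}(1) and (3), the nearest point is a continuous function on $V$. Its coordinates take only irrational values, so it is a constant $a$. Then $V$ lies in the line $a+\mathbf{R}\,p(a)$, which is absurd.
\end{proof}

\begin{Theorem}[{cf.\ \cite[3.3]{San21}}]\label{eikonal}
Let $A$ be as in \ref{example} and $C=A+\mathbf{B}(0,1)$.

Then $C$ is a convex body with $\mathcal{C}^{1,1}$ boundary and $A\subseteq\overline{\Sigma(\partial C)}$. The function $u_C$ is a viscosity solution of $|\nabla u|^2=1$ on $\mathbf{R}^n$, and it fails to be differentiable on a dense subset of $A$.
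\end{Theorem}

\begin{proof}
The regularity of $\partial C$ was recalled at the start of this section. By \ref{signed}, $u_C$ is a viscosity solution and $u_C=\bm{\delta}_{\partial C}=1+\bm{\delta}_{\partial A}$ on $A$. Now apply \ref{example}.
\end{proof}

\end{document}
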